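# One-parameter torsors and the essential dimension of unipotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyễn Duy Tân proved that a smooth unipotent group $G$ over a field $k$ of characteristic $p$ satisfies $\operatorname{ed}_k(G)\le \operatorname{ed}_k(G/G^0)+\dim(G/G_s)$, where $G_s$ is the split part of $G$. We show that a connected normal permawound subgroup contributes at most $1$ to the essential dimension, whatever its dimension and exponent. In particular, every unirational unipotent group over a local or global function field has essential dimension at most $1$. This property holds over $k$ if and only if $[k:k^p]\le p$. For all smooth unipotent groups we determine the essential $p$-dimension, and we bound the essential dimension independently of the dimension and the number of components. As an application, every cyclic algebra of degree $p^n$ in characteristic $p$ is defined over a field of transcendence degree at most $2$.

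## 1. Introduction

Throughout, $k$ is a field of characteristic $p>0$ with separable closure $k_s$. Cohomology is fppf cohomology.

The essential dimension $\operatorname{ed}_k(G)$ is the least $d$ such that every $G$-torsor over a field $K\supset k$ descends to a subfield of transcendence degree at most $d$ over $k$. The essential $p$-dimension $\operatorname{ed}_k(G;p)$ is defined in the same way, after allowing a finite extension of $K$ of degree prime to $p$.

### Previously known results

Let $G$ be smooth and unipotent, with split part $G_s$ and with $G/G^0$ of order $p^n$. The main theorem of Tân [T1, Theorem 1.1] is

$$\operatorname{ed}_k(G)\le \operatorname{ed}_k(G/G^0)+\dim(G/G_s)\le n+\dim(G/G_s). \tag{1.1}$$

For connected $G$, he also bounds $\operatorname{ed}_k(G)$ by the length of a central series of $G/G_s$ whose factors are killed by $p$ [T1, Theorem 4.6]. This length is at least $\max(e,c)$ when $G/G_s$ has exponent $p^e$ and nilpotency class $c$. Later he proved that $\operatorname{ed}_k(G)=0$ if and only if $G$ is split [T2]. He asked whether every integer occurs as the essential dimension of a smooth connected unipotent group [T1, Question 4.10]. I know of no previous connected example with value greater than $1$.

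For finite $p$-groups there are bounds in terms of the order [Le, TV] and the order of the Frattini subgroup [JLY, Theorem 8.4.1], [T1, Proposition 3.5]. Ledet conjectured that $\operatorname{ed}_k(\mathbb Z/p^n)=n$. This is open for $n\ge3$; see [Sh]. Reichstein and Vistoli [RV] proved that a finite étale group of order divisible by $p$ has essential $p$-dimension $1$. First, Florence and Rosengarten [FFR] showed that unipotent groups have torsors that are versal for all affine schemes.

### New results

Following Rosengarten [R1], a smooth unipotent group $N$ is *permawound* if, for every exact sequence $N\to E\to\mathbb G_a\to1$ of finite type group schemes, $E$ contains a copy of $\mathbb G_a$. These groups are plentiful. When $[k:k^p]<\infty$, every commutative wound group killed by $p$ embeds in a wound permawound group [R1].

**Theorem A.** *Let $N$ be a smooth connected unipotent $k$-group. Assume that $N$ is permawound, or that $[k:k^p]=p$ and $N$ is unirational.*

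1. *If $N$ is not split, then $\operatorname{ed}_k(N)=1$. If $N$ is wound, there is an $N$-torsor over $\mathbb A^1_k$ of which every $N$-torsor over every affine $k$-scheme is a pullback.*
2. *If $N$ is normal in a smooth affine $k$-group $G$, then*
$$\operatorname{ed}_k(G/N)\le\operatorname{ed}_k(G)\le\operatorname{ed}_k(G/N)+1.$$
3. *If moreover $G$ is unipotent, then*
$$\operatorname{ed}_k(G)\le\operatorname{ed}_k(G/G^0)+\dim(G/NG_s)+1.$$

Thus the whole contribution of $N$ to (1.1) is replaced by $1$. For example, for $t\in k\setminus k^p$ put

$$U_{t,n}=\big(\mathrm R_{k(t^{1/p^n})/k}\,\mathbb G_m\big)/\mathbb G_m .$$

This is a unirational unipotent group of dimension $p^n-1$ and exponent $p^n$, defined over $\mathbb F_p(t)$. The earlier bounds give at best $n$. Theorem A gives $\operatorname{ed}_k(U_{t,n})=1$. So the analogue of Ledet's conjecture for connected wound groups of exponent $p^n$ is false.

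The next theorem applies to every smooth unipotent group.

**Theorem B.** *Let $G\ne1$ be a smooth unipotent $k$-group.*

1. *There is a finite étale subgroup $\Gamma\subset G$ such that $H^1(K,\Gamma)\to H^1(K,G)$ is surjective for every field $K\supset k$.*
2. *If $G$ is split then $\operatorname{ed}_k(G;p)=0$. Otherwise $\operatorname{ed}_k(G;p)=1$.*
3. *If $k$ is infinite and $G(k_s)$ has exponent $p^e$ and class $c$, then $\operatorname{ed}_k(G)\le e+\lfloor\log_2c\rfloor$. For finite $k$ the same holds with $1$ added.*

The condition on $k$ in the unirational case of Theorem A is sharp.

**Theorem C.** *If $t_1,t_2\in k$ are $p$-independent and $n\ge4$, then*
$$\operatorname{ed}_k(U_{t_1,n}\times U_{t_2,n})=2 .$$
*Consequently, all unirational unipotent $k$-groups have essential dimension at most $1$ if and only if $[k:k^p]\le p$.*

This answers Tân's question for the value $2$. Larger values, and Ledet's conjecture itself, are not settled here.

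**Corollary D.** *Every cyclic algebra of degree $p^n$ over a field of characteristic $p$ descends to a subfield of transcendence degree at most $2$ over $\mathbb F_p$.*

The usual presentation by a Witt vector and a scalar needs $n+1$ parameters; see [CM] for a survey. By Tsen's theorem, $2$ cannot be lowered.

Theorem A is the main result. The idea is to take a versal torsor with parameters $x_1,\dots,x_\nu$ and form the single function $z=\prod(1-h_ix_i)$, with suitable $h_i\in k$. A high power of $z$ contains all monomials in a given range. The imperfection of $k$ lets one scalar multiplier prescribe all their coefficients independently, modulo coboundaries.

## 2. Results used

**(P1)** [T1, Lemma 2.1]. Let $N$ be a smooth normal unipotent subgroup of a smooth affine group $G$. For every field $K\supset k$, the map $H^1(K,G)\to H^1(K,G/N)$ is surjective. It is bijective if $N$ is split.

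**(P2)** [T1, Proposition 2.2]. In the same situation,
$$\operatorname{ed}_k(G)\le\operatorname{ed}_k(G/N)+\sup\operatorname{ed}_E(N').$$
The supremum is over fields $E\supset k$ and $E$-groups $N'$ that become isomorphic to $N$ over a finite separable extension of $E$.

**(P3)** Tits [CGP, B.1.13 and B.1.7]; see also [R1, §2]. Over an infinite field, a smooth commutative affine group killed by $p$ is the kernel of a $p$-polynomial $P\colon\mathbb G_a^a\to\mathbb G_a$ with nonzero linear part. In particular its essential dimension is at most $1$.

The *principal part* $\sum c_iT_i^{p^{m_i}}$ of $P$ is the sum of its leading terms in the variables that occur. After an automorphism of $\mathbb G_a^a$, the principal part has no nontrivial zero in those variables. We then call $P$ *reduced*.

For reduced $P$ and $u_i\in k(y)$, comparison of leading coefficients gives

$$\deg P(u)=\max_i p^{m_i}\deg u_i\quad\text{whenever the right side is positive.}\tag{2.1}$$

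**(P4)** Rosengarten. A wound permawound group is commutative [R2, Theorem 1.9]. If $[k:k^p]=p$, a wound unirational unipotent group is permawound [R1, §9]. Quotients of permawound groups are permawound, directly from the definition.

We write $k^*$ for an ultrapower of $k$ along a nonprincipal ultrafilter on $\mathbb N$, and use three standard facts.

- Every finitely generated $k$-subalgebra of $k^*$ admits a $k$-homomorphism to $k$.
- A finite basis of $k$ over $k^p$ is a basis of $k^*$ over $(k^*)^p$.
- The field $k^*$ is $\aleph_1$-saturated: countably many definable sets with the finite intersection property have a common point.

The letters $q$ and $Q$ always denote powers of $p$.

## 3. Bounded groups

A *presentation* of a commutative group $A$ is an exact sequence
$$0\to A\to V\xrightarrow{P}V'\to0$$
with $V\simeq\mathbb G_a^a$, $V'\simeq\mathbb G_a^b$ and $P$ smooth. We write $e_1,\dots,e_b$ for the standard basis of $V'(k)$. For every $k$-algebra $B$,
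$$H^1(B,A)=V'(B)/PV(B),\qquad H^2(B,A)=0 .$$

To the presentation we attach
$$M=\operatorname{Hom}(\mathbb G_a,V')\,/\,P\circ\operatorname{Hom}(\mathbb G_a,V).$$
This is a right $k$-vector space under $(\varphi a)(y)=\varphi(ay)$. It carries the additive operator $(\varphi F)(y)=\varphi(y^p)$.

The differential of $P$ is surjective, so every class in $M$ has a representative with no linear term. Hence

$$MF^n=M\quad\text{for all }n\ge0.\tag{3.1}$$

A *filtered group* is a commutative group $G$ with a filtration $G=G_0\supset\dots\supset G_\ell=0$ and a presentation of each $A_j=G_j/G_{j+1}$. By dévissage, $H^2(B,G_j)=0$. So there are exact sequences

$$H^1(B,G_{j+1})\to H^1(B,G_j)\to H^1(B,A_j)\to0.\tag{3.2}$$

We call $G$ *bounded* if it has such a structure in which all the spaces $M$ are finite-dimensional.

**Lemma 3.1.**

1. *Boundedness is preserved by field extensions $L/k$ with $L=kL^p$.*
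2. *Boundedness is preserved by Weil restriction along finite separable extensions.*
3. *Let $k$ be infinite and let $G$ be commutative and permawound. If $[k:k^p]<\infty$, then $G$ is bounded. Otherwise $G$ is split.*

*Proof.* (1) For each $q$, every $c\in L$ is a finite sum $\sum c_ia_i^q$ with $c_i\in k$ and $a_i\in L$. Then $cy^q=\sum c_i(a_iy)^q$. So the space $M$ over $L$ is spanned by the image of the space $M$ over $k$.

(2) Weil restriction along a finite separable extension takes presentations to presentations. By adjunction, it changes $M$ only by restriction of scalars.

(3) Filter $G$ by the subgroups $p^jG$. Each factor $A$ is a quotient of $G$, hence permawound. By (P3), $A=\ker P$ with $P$ reduced. Variables not occurring in $P$ contribute a vector group as a direct factor and do not affect $M$, so we discard them.

Let $q=\max p^{m_i}$. Suppose that $c\in k$ is not a value of the principal part of $P$. Then $P(T)-cY^q$ is reduced. Its kernel is an extension of $\mathbb G_a$ by $A$, and it contains no $\mathbb G_a$ by (2.1). This contradicts permawoundness. Therefore
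$$k=\sum_i c_ik^{p^{m_i}}.$$

If $[k:k^p]=\infty$, this forces some $m_i=0$, and then $A$ is a vector group.

Suppose $[k:k^p]<\infty$. For $q'\ge q$ and $c=\sum c_ia_i^{p^{m_i}}$, the polynomial
$$cy^{q'}-P\big((a_iy^{q'/p^{m_i}})_i\big)$$
has degree less than $q'$. So $M$ is a quotient of the space of additive polynomials of degree less than $q$. That space has finite right dimension $\sum_{p^j<q}[k:k^{p^j}]$. ∎

## 4. Universal torsors over the affine line

For $T\in H^1(k[x_1,\dots,x_\nu],G)$ and $u\in B^\nu$, let $T(u)\in H^1(B,G)$ denote the pullback. Call $T$ *universal* if every class over every $k$-algebra has this form.

**Theorem 4.1.** *If $1<[k:k^p]<\infty$, every bounded $k$-group has a universal torsor over $\mathbb A^1_k$.*

### Reduction to a saturated field

Every filtered group has a universal torsor over some affine space. Indeed, the class of $\sum x_le_l$ is universal for $A_j$. Lift it to $G_j$ by (3.2), and add the image of a universal class for $G_{j+1}$ in new variables. By (3.2), the sum is universal for $G_j$.

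**Lemma 4.2.** *Let $G$ be a filtered group over a field $E$. If $G_{E^*}$ has a universal torsor over the affine line, so does $G$.*

*Proof.* Let $T\in H^1(E[x],G)$ be universal, where $x=(x_1,\dots,x_\nu)$. Let $S\in H^1(E^*[Z],G)$ be universal. Then $T=S(z)$ over $E^*[x]$ for some $z\in E^*[x]$.

The class $S$, the polynomial $z$ and this equality are defined over a finitely generated $E$-subalgebra of $E^*$. Specializing that algebra to $E$ gives $T=S_0(z_0)$, with $S_0\in H^1(E[Z],G)$ and $z_0\in E[x]$. Hence $S_0$ is universal. ∎

By Lemmas 3.1(1) and 4.2, we may replace $k$ by $k^*$. **For the rest of this section, $k$ is $\aleph_1$-saturated, $1<[k:k^p]<\infty$, and $G$ is bounded.**

**Lemma 4.3.** *Let $X$ be a finite-dimensional $k$-vector space. For $i\ge1$, let $X_i$ be a nonempty Zariski open subset of $X$, regarded as a vector space over $k^{q_i}$. Then $\bigcap X_i\neq\emptyset$.*

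*Proof.* For $q\ge q_i$, a polynomial function over $k^{q_i}$ is a tuple of polynomial functions over $k^q$. So $X_i$ is also open over $k^q$. Since $k^q$ is infinite, any finitely many $X_i$ meet. The $X_i$ are definable, so saturation applies. ∎

### A torsor that stays universal under Frobenius

**Lemma 4.4.** *There is $T\in H^1(k[x_1,\dots,x_\nu],G)$ such that $T(x_1^q,\dots,x_\nu^q)$ is universal for every $q$.*

*Proof.* By the lifting and adding procedure above, it suffices to treat one factor $A$. Let $d=\dim M$.

Let $q=p^n$. For $m\in M$ and $a\in k$ we have $(ma^q)F^n=(mF^n)a$. So by (3.1), the kernel $M_n$ of $F^n$ is a $k^q$-subspace of $M$ of codimension $d$.

The tuples in $M^d$ that span $M/M_n$ over $k^q$ form a nonempty open set over $k^q$. By Lemma 4.3, there are $\varphi_1,\dots,\varphi_d\in\operatorname{Hom}(\mathbb G_a,V')$ such that the $\varphi_iF^n$ span $M$ for every $n$.

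Thus for each $q$ there are $a_{il}\in k$ with $ye_l=\sum_i\varphi_i((a_{il}y)^q)$ in $M$. For $v=\sum v_le_l\in V'(B)$, this gives
$$v\equiv\sum_i\varphi_i\Big(\big(\textstyle\sum_l a_{il}v_l\big)^q\Big)\pmod{PV(B)}.$$
So the class of $\sum\varphi_i(x_i)$ has the required property. ∎

### Separating coefficients

Fix a factor $A$ of $G$ and put
$$J_n=\{c\in k:\ cy^{p^n}e_l=0\text{ in }M\text{ for }l=1,\dots,b\}.$$
This is the kernel of an additive map $k\to M^b$ which turns multiplication by $a^{p^n}$ into right multiplication by $a$. So $J_n$ is a $k^{p^n}$-subspace of $k$ of codimension at most
$$C:=b\dim M.$$
The point is that $C$ is independent of $n$, while $[k:k^{p^n}]\to\infty$.

Let $I_Q=\{0,\dots,Q-1\}^\nu$.

**Lemma 4.5.** *For every $Q$, there are $n$ and $h\in k^\nu$ such that the following map is surjective:*

$$k\longrightarrow(k/J_n)^{I_Q},\qquad g\longmapsto(gh^\beta)_{\beta\in I_Q}.\tag{4.1}$$

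*Proof.* Choose $r\ge1$ with $p^r\ge Q^\nu$. Put
$$n=(C+1)r,\qquad \kappa_j=k^{p^{jr}}\quad(0\le j\le C+1),\qquad \kappa=\kappa_{C+1}.$$
The dual $k^\vee=\operatorname{Hom}_\kappa(k,\kappa)$ is a $k$-vector space under $(a\lambda)(g)=\lambda(ag)$. Let $\Lambda\subset k^\vee$ be the annihilator of $J_n$, so that $\dim_\kappa\Lambda\le C$.

The $C+2$ integers $d_j=\dim_{\kappa_j}\kappa_j\Lambda$ satisfy
$$0\le d_0\le\dots\le d_{C+1}\le C.$$
So $d_j=d_{j+1}$ for some $j$. For this $j$, a $\kappa_{j+1}$-basis of $\kappa_{j+1}\Lambda$ is linearly independent over $\kappa_j$.

Choose $t\in k\setminus k^p$. The element $\tau=t^{p^{jr}}\in\kappa_j$ has degree $p^r$ over $\kappa_{j+1}$. It follows that the sum of the subspaces $\tau^i\Lambda$, for $0\le i<p^r$, is direct.

Make the Kronecker substitution $h_i=\tau^{Q^{i-1}}$. The monomials $h^\beta$, for $\beta\in I_Q$, are then distinct powers $\tau^i$ with $i<p^r$. Hence the map
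$$\Lambda^{I_Q}\to k^\vee,\qquad(\lambda_\beta)\mapsto\sum h^\beta\lambda_\beta$$
is injective. It is the transpose of (4.1). ∎

### Compression to one variable

Let $R=\bigcup_q k[x_1^{1/q},\dots,x_\nu^{1/q}]$. Here we take roots of the variables only, and not of the constants.

**Proposition 4.6.** *There is $z\in k[x_1,\dots,x_\nu]$ such that the substitution $Z\mapsto z$ induces a surjection $H^1(k[Z],G)\to H^1(R,G)$.*

*Proof.* For each factor $A$ and each $Q$, fix $n$ as in Lemma 4.5. Surjectivity of (4.1) is a nonempty open condition on $h$ over $k^{p^n}$. By Lemma 4.3, a single $h$ satisfies all these conditions. Put
$$z=\prod_{i=1}^\nu(1-h_ix_i).$$
Since $Q$ is a power of $p$,

$$z^{Q-1}=\prod_i\frac{1-(h_ix_i)^Q}{1-h_ix_i}=\sum_{\beta\in I_Q}h^\beta x^\beta.\tag{4.2}$$

By (3.2) and descending induction on $j$, it suffices to prove surjectivity for each factor $A$.

We first show that every class in $V'(R)/PV(R)$ has a representative in $V'(k[x])$. Consider a term $vy$, where $v\in k^b$ and $y\in R$ is a monomial. Choose $q$ with $y^q\in k[x]$. By (3.1), $vy\equiv\varphi(y^q)$ for some $\varphi\in\operatorname{Hom}(\mathbb G_a,V')$, as required.

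It remains to obtain the class of $fe_l$ for $f\in k[x]$. Choose $Q$ large enough that $f=\sum_{\beta\in I_Q}c_\beta x^\beta$. By (4.1), there is $g\in k$ with $gh^\beta-c_\beta\in J_n$ for all $\beta$. By (4.2) and the definition of $J_n$,
$$(gz^{Q-1}-f)e_l=\sum_\beta(gh^\beta-c_\beta)\big(x^{\beta/p^n}\big)^{p^n}e_l\ \in\ PV(R).$$
So the class of $fe_l$ is the image of the class of $gZ^{Q-1}e_l$. ∎

*Proof of Theorem 4.1.* Take $T$ from Lemma 4.4. By Proposition 4.6, there is $S\in H^1(k[Z],G)$ with $T=S(z)$ over $R$. This equality already holds over $k[x^{1/q}]$ for some $q$. Renaming the variables gives
$$T(x_1^q,\dots,x_\nu^q)=S\big(z(x_1^q,\dots,x_\nu^q)\big)\quad\text{in }H^1(k[x],G).$$
The left side is universal, so $S$ is universal. ∎

## 5. Proofs of Theorem A and Corollary D

To use (P2), we must treat forms of $N$ over arbitrary extensions of $k$. Such forms need not be permawound.

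**Proposition 5.1.** *Let $N$ be a connected wound permawound $k$-group and let $E\supset k$ be a field. Let $N'$ be an $E$-group with $N'_{E'}\simeq N_{E'}$ for a finite separable extension $E'/E$. Then $\operatorname{ed}_E(N')\le1$.*

*Proof.* We may assume $N\ne1$. Then $k$ is imperfect. By (P4) and Lemma 3.1(3), $N$ is commutative, $[k:k^p]<\infty$, and $N$ is bounded.

Put $W=\mathrm R_{E'/E}(N_{E'})$, which is a filtered $E$-group. The trace $W\to N'$ is surjective with smooth unipotent kernel, because over $E_s$ it is a summation map. By (P1) and Lemma 4.2, it suffices to find a universal torsor over the affine line for $W_{E^*}$.

Write $E'=E(\alpha)$. By separability, $E'=E(\alpha^{p^j})$ for every $j$. The minimal polynomial $f_j$ of $\alpha^{p^j}$ has coefficients in $E^{p^j}$. So the sequence $(f_j)$ defines a separable irreducible polynomial $f_\infty$ over $E^*$ with coefficients in the perfect field
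$$\Pi=\bigcap_j(E^*)^{p^j}.$$
It satisfies $E^*[X]/(f_\infty)\simeq E'\otimes_EE^*$.

Let $L=k\Pi\subset E^*$ and $L'=L[X]/(f_\infty)$. Each of these fields is generated by $k$ and a perfect field. Hence $L=kL^p$ and $L'=kL'^p$. In particular $[L:L^p]<\infty$.

By Lemma 3.1, the smooth connected group $W_0=\mathrm R_{L'/L}(N_{L'})$ is bounded. If $L$ is imperfect, $W_0$ has a universal torsor over $\mathbb A^1_L$ by Theorem 4.1. If $L$ is perfect, $W_0$ is split and the trivial torsor is universal. Since $(W_0)_{E^*}\simeq W_{E^*}$, this finishes the proof. ∎

*Proof of Theorem A.* Under either hypothesis, $N/N_s$ is wound and permawound by (P4).

In (2), the first inequality follows from (P1). For the second, the formation of $N_s$ commutes with separable extension [CGP, B.3.4]. So $N_s$ is normalized by $G(k_s)$, and is therefore normal in $G$. By (P1), we may divide by $N_s$. Now apply (P2) and Proposition 5.1.

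Taking $G=N$ gives $\operatorname{ed}_k(N)\le1$. Equality for nonsplit $N$ follows from [T2]. For wound $N\neq1$, the universal torsor is given by Lemma 3.1(3) and Theorem 4.1. This proves (1).

For (3), apply (1.1) to $G/N$. Its component group is $G/G^0$, and its split part contains $NG_s/N$. ∎

The defining exact sequence of $U_{t,n}$ and Hilbert's Theorem 90 give, functorially in $K\supset k$,

$$H^1(K,U_{t,n})=\ker\big(\operatorname{Br}K\to\operatorname{Br}(K\otimes_kk(t^{1/p^n}))\big).\tag{5.1}$$

*Proof of Corollary D.* Write the algebra as $D=[w,t)$, with $w\in W_n(K)$ and $t\in K^\times$. If $t$ is algebraic over $\mathbb F_p$, it is a $p^n$-th power and $D$ is split.

Otherwise put $k=\mathbb F_p(t)$. The class of $D$ lies in the group (5.1). By Theorem A, it descends to a class $\beta\in H^1(K_0,U_{t,n})$ with $\operatorname{trdeg}_kK_0\le1$.

The field $K_0(t^{1/p^n})$ splits $\beta$, so the index of $\beta$ divides $p^n$. Hence $\beta$ is represented by an algebra $D_0$ of degree $p^n$. The algebras $D_0\otimes_{K_0}K$ and $D$ have the same class and degree, so they are isomorphic. ∎

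## 6. Proof of Theorem B

### Part (1)

The group $G(k_s)$ is nilpotent of finite exponent, hence locally finite. So every finite subset lies in a finite Galois-stable subgroup, that is, in a finite étale $k$-subgroup of $G$.

If $k$ is finite, then $G^0$ is split. By (P1), any finite étale subgroup mapping onto $G/G^0$ works.

Let $k$ be infinite. We use induction on the length of the lower $p$-central series of $G(k_s)$. Let $A$ be the Zariski closure of its last nontrivial term. This is a smooth central $k$-subgroup killed by $p$, and the series for $G/A$ is shorter.

By (P3), $A=\ker P$ with $P=\sum P_i(T_i)$, where we may assume that $P_1$ has nonzero linear term. The subgroup $\Gamma_A=\ker P_1\subset A$ is finite étale. The map
$$H^1(K,\Gamma_A)=K/P_1(K)\longrightarrow K/P(K^a)=H^1(K,A)$$
is surjective.

Let $\Gamma'\subset G/A$ be given by induction. Choose a finite étale subgroup $\Gamma\subset G$ that contains $\Gamma_A$ and maps onto $\Gamma'$.

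Let $\xi\in H^1(K,G)$. Its image in $H^1(K,G/A)$ comes from $\Gamma'$. By (P1), it therefore comes from some $\eta\in H^1(K,\Gamma)$. Since $A$ is central, $\xi$ differs from the image of $\eta$ by the action of an element of $H^1(K,A)$. Lift that element to $H^1(K,\Gamma_A)$ and let it act on $\eta$. The resulting class maps to $\xi$.

### Part (2)

The split case follows from (P1). In general, part (1) and [RV, Theorem 1] give
$$\operatorname{ed}_k(G;p)\le\operatorname{ed}_k(\Gamma;p)\le1.$$

Suppose $G$ is not split. For the lower bound we may assume $k=k_s$. Then $G$ has a quotient $A$, by a smooth normal subgroup, which is commutative, killed by $p$, and not a vector group. If $G$ is disconnected, take a quotient of $G/G^0$ of order $p$. If $G$ is connected, take the last factor of Tits's central series of the wound group $G/G_s$ [CGP, B.3.3].

Write $A=\ker P$ with $P$ reduced. All $m_i\ge1$, because $A$ is not a vector group. By (2.1), $x$ is not a value of $P$ on $k(x)$. So $x$ defines a nonzero class in $H^1(k(x),A)$.

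By restriction and corestriction, this class stays nonzero over every finite extension $K'/k(x)$ of degree prime to $p$. Such a $K'$ is separable over $k$, so $k$ is algebraically closed in it. As $H^1(k,A)=0$, the class does not descend to transcendence degree $0$. Hence $\operatorname{ed}_k(G;p)\ge\operatorname{ed}_k(A;p)\ge1$ by (P1).

### Part (3)

This is a refinement of Tân's dévissage. Every extension of $k$ is algebraic or contains a rational function field $k(x)$. So $\operatorname{ed}_k(G)\le\operatorname{ed}_{k(x)}(G)+1$, and we may assume that $k$ is infinite. By part (1), we may assume that $G$ is finite étale.

Let $\gamma_i$ be the lower central series of $G(k_s)$, and put
$$\Delta_m=\prod_{a+b=m}(\gamma_{2^a})^{p^b}.$$
These subgroups are characteristic and decreasing. We have $\Delta_0=G(k_s)$, and $\Delta_m=1$ for $m=e+\lfloor\log_2c\rfloor$. By (P2) and (P3), it suffices to show that each $\Delta_m/\Delta_{m+1}$ is elementary abelian.

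For $p=2$, Lazard's formula identifies $\Delta_m$ with the dimension subgroup $D_{2^m}$. The claim then follows from $[D_i,D_i]D_i^2\subset D_{2i}$; see [DDMS, Chapter 11].

Let $p$ be odd. The group $\Delta_m$ is generated by the elements $x^{p^b}$ with $x\in\gamma_{2^a}$ and $a+b=m$. Their $p$-th powers lie in $\Delta_{m+1}$. Given two generators, consider the one with smaller $a$. It suffices to show that $[x^{p^b},y]\in\Delta_{m+1}$ for all $x,y\in\gamma_{2^a}$.

Put $u=[x,y]\in\gamma_{2^{a+1}}$ and $q=p^b$. The Hall–Petrescu formula [Hu, III.9.4] gives
$$x^qu^q=(xu)^q\prod_{j=2}^q c_j^{\binom qj},\qquad c_j\in\gamma_j(\langle x,u\rangle)\subset\gamma_{2^a(j+1)}.$$
If $r=v_p(j)$, then $p^{b-r}$ divides $\binom qj$, and $j+1\ge2^{r+1}$. So $u^q$ and all factors of the product lie in $\Delta_{m+1}$. Since $(xu)^q=y^{-1}x^qy$, the claim follows. ∎

## 7. Proof of Theorem C

We show that a compression to one parameter would be so wildly ramified that its function field is stable under too many derivations.

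### Local preliminaries

Let $L=\kappa((\pi))$ with $[\kappa:\kappa^p]<\infty$. Let $\mathcal O$ be its valuation ring and $v$ its valuation. Differentials are absolute. The *logarithmic pole order* of a $2$-form is measured against the lattice $\Omega^2_{\mathcal O}(\log)$, which satisfies

$$\Omega^2_{\mathcal O}\subset\Omega^2_{\mathcal O}(\log)\subset\pi^{-1}\Omega^2_{\mathcal O}.\tag{7.1}$$

For $w=(w_0,\dots,w_{s-1})\in W_s(L)$, put
$$\delta w=\sum_i w_i^{p^{s-1-i}-1}dw_i .$$
Write $w\in\mathrm{fil}_m$ if $p^{s-1-i}v(w_i)\ge-m$ for all $i$. Let $\mathrm{fil}_m\operatorname{Br}L$ be the subgroup generated by the symbols $[w,b)$ with $w\in\mathrm{fil}_m$, for any $s$. Here $F$ and $V$ denote the Frobenius and Verschiebung of Witt vectors. We use two known results.

**(K1)** Witt; Kato [K1]. The symbol identifies $\operatorname{Br}(L)[p^s]$ with the quotient of $W_s(L)\otimes L^\times$ by the elements $(F-1)w\otimes b$ and $V^i[a]\otimes a$.

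**(K2)** Injectivity of the refined Swan conductor [K2, 3.2, 3.7 and §5]. Let $m\ge1$ and $\beta=\sum_l[w^{(l)},b_l)$ with all $w^{(l)}\in\mathrm{fil}_m$. If the form
$$\theta=\sum_l\delta w^{(l)}\wedge\operatorname{dlog}b_l$$
has logarithmic pole order less than $m$, then $\beta\in\mathrm{fil}_{m-1}\operatorname{Br}L$.

We also need the following lemma. Statements of this kind appear in [KLS] for characters and in [KM] in higher degree. We give a direct proof using Dwork's operator $\psi$.

**Lemma 7.1.** *With $\beta$ and $\theta$ as in (K2), if $\beta=0$ then $\theta$ has logarithmic pole order at most $m/p$.*

*Proof.* Take all the Witt vectors of the same length $s$. Let $C$ be a Cohen ring of $\kappa$, and let $\mathcal A$ be the $p$-adic completion of $C((\pi))$. Let $y_1,\dots,y_r\in C$ lift a $p$-basis of $\kappa$, and put $y_0=\pi$.

Let $\phi$ be the Frobenius lift with $\phi(C)\subset C$ and $\phi(y_j)=y_j^p$. Each element of $\mathcal A$ is uniquely of the form $\sum_I\phi(a_I)y^I$, with $I\in\{0,\dots,p-1\}^{r+1}$. Let $\psi$ send it to $a_0$.

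The $p$-adically completed module of differentials of $\mathcal A$ is free on the $\operatorname{dlog}y_j$. Let $\Phi$ and $\Psi$ act on forms by applying $\phi$ and $\psi$ to the coefficients. Then
$$\Psi\Phi=1,\qquad d\Phi=p\Phi d,\qquad\Psi d=p\,d\Psi.$$
Modulo $p^s$, the operator $\Psi$ takes forms of pole order at most $m$ to forms of pole order at most $\lfloor m/p\rfloor$. The operator $d$ does not increase the pole order.

Let $\mathcal Z$ be the group of $1$-forms $\zeta$ modulo $p^s$ such that $d\Psi^j\zeta=0$ for all $j\ge0$. It contains the exact forms and is stable under $\Phi$.

It also contains $a^{p^j-1}da$ for all $a\in\mathcal A$ and $j\ge0$. Indeed, Dwork's lemma gives $\phi^j(a)=\sum_{i\le j}p^ia_i^{p^{j-i}}$ with $a_0=a$. Differentiating and dividing by $p^j$ gives
$$\Phi^j(da)=\sum_{i\le j}a_i^{p^{j-i}-1}da_i,$$
and we conclude by induction on $j$.

Let tildes denote lifts to $\mathcal A$. The ghost map
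$$g(w)=\sum_i p^i\tilde w_i^{\,p^{s-1-i}}\in\mathcal A/p^s$$
is well defined and additive. It satisfies $g(Fw)=\phi g(w)$ and $dg(w)=p^{s-1}\delta w$. Define
$$\Theta(w\otimes b)=g(w)\operatorname{dlog}\tilde b\pmod{\mathcal Z}.$$
This map has three properties.

- It is independent of the lift $\tilde b$, and hence bilinear. Changing $\tilde b$ adds a form $p\,g(w)\,dc=d(p\,c\,g(w))$.
- It kills $V^i[a]\otimes a$, since $\tilde a^{p^j-1}d\tilde a\in\mathcal Z$.
- It satisfies $\Theta(Fw\otimes b)=\Phi\Theta(w\otimes b)$. Indeed, $\Phi\operatorname{dlog}\tilde b=\operatorname{dlog}\tilde b+dc$ with $c=p^{-1}\log(\phi(\tilde b)/\tilde b^p)$, and $d\phi g(w)=0$.

Put $\omega=\sum_l g(w^{(l)})\operatorname{dlog}\tilde b_l$. Lift the Witt coordinates without increasing their pole orders, and take $\tilde b_l\in\pi^{\mathbb Z}C[[\pi]]^\times$. Then $\omega$ has pole order at most $m$, and $d\omega=p^{s-1}\theta$.

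Since $\beta=0$, (K1) gives $\omega\equiv(\Phi-1)\eta\pmod{\mathcal Z}$, where $\eta$ is a sum of forms $g(w)\operatorname{dlog}\tilde b$. In particular $p\,d\eta=0$, so $d\omega=-d\eta$.

Apply $d\Psi^j$ to the congruence and sum over $1\le j\le J$. This gives
$$d\eta=\sum_{j=1}^Jd\Psi^j\omega+d\Psi^J\eta .$$
For large $J$, the right side has pole order at most $m/p$. ∎

### Setting up the lower bound

Let $G=U_{t_1,n}\times U_{t_2,n}$. Each factor is defined and unirational over $\mathbb F_p(t_i)$. So Theorem A gives $\operatorname{ed}_k(G)\le2$.

Extending $k$ cannot increase the essential dimension. Complete $t_1,t_2$ to a $p$-basis, adjoin all $p$-power roots of the other members, and take the separable closure. We may thus assume that $k$ is separably closed with $p$-basis $t_1,t_2$.

Choose a generically free linear representation of $G$. Let $K_1=k(v_1,\dots,v_\nu)$ be its function field, and put $K=K_1^G$. The associated generic torsor over $K$ is versal [GMS, Part I, §5] and has function field $K_1$. Since $G$ is smooth and connected, $K$ is algebraically closed in $K_1$.

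By (5.1), this torsor is a pair of Brauer classes, both split by $K_1$. Each has order $p^n$. By versality, it suffices to exhibit one class of that order in (5.1). The class $[\,[x],t_i)$ over $k(x)$ is one. Its $p^{n-1}$-th multiple is the degree $p$ symbol $[x,t_i)$, which is nonzero by Lemma 7.1 at $x=\infty$.

Suppose that $\operatorname{ed}_k(G)\le1$. Then the torsor descends to a field $K_0$ of transcendence degree at most $1$ over $k$. We may take $K_0$ algebraically closed in $K$, hence in $K_1$. Since $\operatorname{Br}k=0$, we have $K_0\neq k$. By the Lüroth–Igusa theorem, $K_0=k(z)$.

We obtain classes $\beta_1,\beta_2\in\operatorname{Br}k(z)$ of order $p^n$. The class $\beta_i$ is split both by $K_1$ and by $k(t_i^{1/p^n})(z)$.

Let $\partial_1,\partial_2,\xi_1,\dots,\xi_\nu$ be the derivations of $K_1$ dual to the $p$-basis $t_1,t_2,v_1,\dots,v_\nu$. They preserve every local ring of $\mathbb P^\nu_k$.

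**Claim.** *The $\xi_j$ vanish on $K_0$, and $\partial_1,\partial_2$ preserve $K_0$.*

The claim gives a contradiction. It shows that $K_0\cap K_1^p$ is the field of constants of $\partial_1,\partial_2$ in $K_0$. These derivations commute and satisfy $\partial_i^p=0$. So this subfield has index at most $p^2$ in $K_0$. But $K_0$ is algebraically closed in $K_1$, so $K_0\cap K_1^p=K_0^p$, which has index $p^3$.

### Proof of the claim

By symmetry, it suffices to use $\beta=\beta_1$ to show that $\xi_jz=0$ and $\partial_2z\in k(z)$.

**Step 1: a point with large conductor.** A class in $\operatorname{Br}k(z)$ that vanishes in all completions extends to $\mathbb P^1_k$, because a maximal order is then Azumaya. Also $\operatorname{Br}\mathbb P^1_k=\operatorname{Br}k=0$. So $p^{n-1}\beta$ is nonzero in the completion $\hat K$ at some closed point.

Replacing $z$ by $1/z$ if necessary, this point is given by an irreducible polynomial $\pi\in k[z]$. Let $\mathcal O$ be the valuation ring of $\hat K$, and let $m$ be minimal with $\beta\in\mathrm{fil}_m\operatorname{Br}\hat K$.

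The residue field is separably closed, so $\mathrm{fil}_0\operatorname{Br}\hat K=0$. Since $pw\equiv Vw$ modulo $F-1$, multiplication by $p$ maps $\mathrm{fil}_j\operatorname{Br}\hat K$ into $\mathrm{fil}_{\lfloor j/p\rfloor}\operatorname{Br}\hat K$. Therefore
$$m\ge p^{n-1}\ge8.$$

Write $\beta$ as a sum of symbols with Witt vectors in $\mathrm{fil}_m$. By (K2), the associated form $\theta$ has logarithmic pole order exactly $m$. By (7.1), for some $\mu\in\{m,m+1\}$ we have
$$\eta:=\pi^\mu\theta=a\,dz\wedge dt_1+b\,dz\wedge dt_2+c\,dt_1\wedge dt_2,$$
where $a,b,c\in\mathcal O$ and at least one of them is a unit.

**Step 2: local congruences.** Let $L/\hat K$ be an extension of complete discretely valued fields with $[L:L^p]<\infty$ and ramification index $e$. Suppose that $L$ splits $\beta$. By Lemma 7.1 and (7.1), the image of $\eta$ vanishes to order at least
$$em-em/p-1\ge3e.$$
That is,

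$$\eta\in\pi^3\,\Omega^2_{\mathcal O_L}.\tag{7.2}$$

First take for $L$ the completion of $k(t_1^{1/p^n})(z)$ above $\pi$. There $dt_1=0$, while $dz\wedge dt_2$ is part of a basis of $\Omega^2_{\mathcal O_L}$. Hence $b\in\pi^3\mathcal O$.

Next take for $L$ the completion of $K_1$ at any prime divisor $D\subset\mathbb P^\nu_k$ on which $\pi(z)$ vanishes. Such divisors exist, because $z$ is nonconstant. Evaluate (7.2) on the pairs $(\xi_j,\partial_1)$ and $(\partial_2,\partial_1)$. Using $b\in\pi^3\mathcal O$, we get
$$a\,\xi_jz\equiv0,\qquad a\,\partial_2z\equiv c\pmod{\pi^3\mathcal O_L}.$$

If $a$ were a nonunit, then $c$ would be one too. Since $b$ is a nonunit, this is impossible. So $a$ is a unit.

Let $r=\deg\pi$, and choose $\rho\in k[z]$ of degree less than $3r$ with $\rho\equiv c/a\pmod{\pi^3\mathcal O}$. At every divisor $D$ as above,

$$\xi_jz\equiv0,\qquad\partial_2z\equiv\rho(z)\pmod{\pi(z)^3}.\tag{7.3}$$

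**Step 3: a degree count.** Write $z=f/g$, with $f,g$ coprime homogeneous forms of degree $d\ge1$ on $\mathbb P^\nu_k$. The form $H=g^r\pi(f/g)$ has degree $rd$ and is coprime to $g$. Its prime factors define exactly the divisors $D$.

Each of $\xi_jz$ and $\partial_2z$ is a form of degree $2d$ divided by $g^2$. Hence
$$g^{3r-1}\xi_jz\qquad\text{and}\qquad g^{3r-1}\big(\partial_2z-\rho(z)\big)$$
are forms of degree $(3r-1)d$. By (7.3), they are divisible by $H^3$, which has degree $3rd$. So both vanish.

This proves the claim, and therefore $\operatorname{ed}_k(G)=2$.

Finally, if $[k:k^p]>p$, then $k$ contains two $p$-independent elements, and the group $G$ above is unirational. If $[k:k^p]=p$, Theorem A applies to every unirational unipotent group. If $k$ is perfect, every such group is split. This proves the last assertion of Theorem C. ∎
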